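\documentstyle[preprint,prl,aps]{revtex}

\begin{document}
\draft

\title{Optimal Response Functions and the Storage Limit of Hebbian
Analog Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine how many random patterns can be recalled from the
Hebb-Hopfield matrix when the single-neuron dynamics may be chosen freely.
Known nonmonotonic responses reach about $0.4N$ patterns for $N$ neurons.
We prove that error-free recall is possible up to $N$ patterns and no
further. A fixed response with a self-coupling makes every pattern an exact
attractor, with a basin of extensive radius, at every load below one.
Without self-coupling, the same threshold is reached by a time-dependent
response. If errors are allowed, retrieval attractors that forget their cue
exist precisely up to $\alpha_c N$ patterns, where $\alpha_c\simeq1.07$ is
given by an explicit formula, and we exhibit a response attaining this
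limit.
\end{abstract}

\narrowtext

A Hopfield network of $N$ threshold neurons with Hebbian synapses retrieves
about $0.14N$ random patterns \cite{ho,ags}. This figure reflects the
neurons as much as the synapses. Morita \cite{morita} raised it to about
$0.32N$ with a nonmonotonic response, and analytical estimates near $0.4N$
followed \cite{yma,sf}. Brunel and Zecchina \cite{bz} traced the gain to
analog activities that cancel the interference of the other memories. By a
replica calculation they found a response for which such states are fixed
points up to $0.41N$ patterns. They checked stability numerically and left
the basins of attraction open. A recent dynamical mean-field study of
Morita's model gives $0.36N$ \cite{km}.

Here we keep the same synaptic matrix and ask for the best performance that
any model of the single neuron can extract from it. Some hypothesis of
Ref.~\cite{bz} has to be relaxed, because an interference-free state whose
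activities are aligned with their currents obeys, up to a change of scale,
the very constraints that lead to $0.41$. As in Refs.~\cite{morita,yma,km},
we allow the response to change sign. We also allow a neuron to use its own
output, or its response to vary in time.

After fixing the notation we proceed in five steps.

{\bf (i)} We give a simple dynamics that reaches interference-free states
from all sufficiently close cues, at every load below one.

{\bf (ii)} We bound the overlap attainable by an arbitrary local dynamics.

{\bf (iii)} We find a response that attains this bound, and show that it has
a retrieval attractor up to a load $\alpha_c>1.072$.

{\bf (iv)} We show that no local dynamics has such an attractor above
$\alpha_c$.

{\bf (v)} We show that the error-free threshold is also attained by the
equation of motion of Ref.~\cite{bz} with a time-dependent response.

The $P=\alpha N$ patterns $\xi^\mu$ are the columns of an $N\times P$ matrix
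$\Xi$ of independent unbiased signs. We write $\alpha$ both for $P/N$ and
for its limit. The couplings and the afferent currents are
\begin{equation}
J=W-\alpha{\bf 1},\qquad W=\frac1N\,\Xi\,\Xi^{T},\qquad h=JV ,
\end{equation}
so that $J_{ii}=0$. For vectors indexed by neurons we set
$\|u\|^2=N^{-1}\sum_iu_i^2$ and $\|u\|_1=N^{-1}\sum_i|u_i|$. The Euclidean
norm is written $|\cdot|$, and ``w.h.p.'' means with probability tending to
one as $N\to\infty$. The spectrum of $W$ converges to the Marchenko-Pastur
law and its largest eigenvalue to $(1+\sqrt\alpha)^2$ \cite{bs}. In
particular $J$ has bounded norm w.h.p.

In a {\em local network}, neuron $i$ has a state $x_i$ with finitely many
real components, an activity $V_i=f(x_i,t)$ and a readout
$\sigma_i=\phi(x_i,t)\in[-1,1]$. It evolves by
\begin{equation}
\dot x_i=\Phi(x_i,h_i,t)\qquad\mbox{or}\qquad
x_i(t+1)=\Phi(x_i(t),h_i(t),t).
\end{equation}
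The functions $f,\phi,\Phi$ depend neither on $N$ nor on the patterns, and
are Lipschitz in $(x,h)$. In continuous time they are also Lipschitz in $t$
between isolated switching times, with a constant growing at most linearly
in $(x,h)$. All constants are bounded on bounded time intervals. The model
of Ref.~\cite{bz} corresponds to
\begin{equation}
\label{orig}
\dot I_i=-I_i+h_i ,\qquad V_i=f(I_i).
\end{equation}

The initial state $x_i(0)$ is a function of a cue $c_i=\pm1$. Except in step
(i), where the cue is arbitrary, $c$ is obtained from $\xi\equiv\xi^1$ by
flipping each sign independently with probability $(1-m_0)/2$, where
$0<m_0<1$. The overlap $m(t)=\lim_N N^{-1}\xi\cdot\sigma(t)$ is a limit in
probability, whose existence is shown in (ii). Recall is {\em error-free} if
$\limsup_{t\to\infty}m(t)=1$. The network has a {\em retrieval attractor} if
$m(t)$ has a positive limit and
\begin{equation}
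\label{attr}
\lim_{t,t'\to\infty}\ \lim_{N\to\infty}\|\sigma(t)-\sigma'(t')\|=0 ,
\end{equation}
where the prime denotes a second run from an independent cue $c'$ of the
same pattern. Thus the output must settle and forget the noise in the cue. A
condition of this kind is needed, since bistable neurons can keep their cue
at any load.

The results are expressed through a one-site problem. Let $(\xi,c)$ now be a
single pattern bit and its cue, and let $Y=s\xi+Z$, with $Z$ an independent
centered Gaussian of variance $s$. With $\tanh\beta=m_0$, the conditional
mean of $\xi$ given $(c,Y)$ is $\tanh(Y+\beta c)$ and its conditional
variance is $v={\rm sech}^2(Y+\beta c)$. Setting $\beta=0$ amounts to
ignoring the cue. The law of $(c,Y)$ has density
$e^{-s/2}\cosh(y+\beta c)/\cosh\beta$ relative to that of $(c,Z)$, so
\begin{equation}
\label{mmse}
M_\beta(s)\equiv\langle v\rangle=
\frac{e^{-s/2}}{\cosh\beta}\,\langle{\rm sech}(Z+\beta)\rangle .
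\end{equation}
Define
\begin{eqnarray}
G(y)&=&(1+s)\tanh(y+\beta c)-y ,\label{G}\\
\Psi_\beta(s)&=&(1+s)-(1+s)^2M_\beta(s).\label{Psi}
\end{eqnarray}
Since $\xi-Z=(1+s)\xi-Y$, the variable $G(Y)$ is the conditional mean of
$\xi-Z$ given $(c,Y)$. Together with the identity
$dM_\beta/ds=-\langle v^2\rangle$ \cite{guo}, this gives
\begin{equation}
\label{ident}
\Psi_\beta=\langle G^2\rangle=\langle G\,(\xi-Z)\rangle ,\qquad
\frac{d\Psi_\beta}{ds}=\langle[(1+s)v-1]^2\rangle
=\langle(\partial_yG)^2\rangle .
\end{equation}
Hence $\Psi_\beta$ is increasing. The sequence
\begin{equation}
\label{rec}
s_0=0,\qquad s_{t+1}=\Psi_\beta(s_t)/\alpha
\end{equation}
increases to its smallest fixed point $\bar s$, with $\bar s=\infty$ if
there is none. Finally, let
\begin{equation}
\label{ac}
\alpha_c=\max_{s>0}\frac{\Psi_0(s)}{s}
=\max_{s>0}\left(1+\frac1s\right)\left[1-(1+s)M_0(s)\right].
\end{equation}

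{\bf (i)} Let each neuron add to its current the diagonal term that is
customarily removed from the Hebb sum:
\begin{equation}
\label{dyn}
\dot I_i=-I_i+h_i+\alpha V_i ,\qquad
V_i={\rm sgn}(I_i)\,{\rm sgn}(K-|I_i|).
\end{equation}
At a jump of the response $V_i$ may take any value in $[-1,1]$, and
solutions then exist for all times \cite{fil}. To include Lipschitz
responses, we only use that $|V_i|\le1$ and that $V_i$ is given by
Eq.~(\ref{dyn}) whenever $|I_i|\ge K/2$ and $||I_i|-K|>\delta$. The sharp
response has $\delta=0$.

We need Kashin's theorem for random sign matrices \cite{kashin}. For every
$\alpha<1$ there is $\kappa=\kappa(\alpha)\in(0,1]$ such that, w.h.p.,
\begin{equation}
\label{kash}
\kappa|d|\le\|\Xi d\|_1\le\|\Xi d\|\le3|d|
\qquad\mbox{for all }d\in R^P .
\end{equation}

{\em Assume (\ref{kash}), $0<K\le\kappa/2$ and
$0\le\delta\le10^{-4}\kappa^2K$. For every pattern $\xi^\mu$ and every cue
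$c$ differing from it on a fraction $\rho\le10^{-5}\kappa^2$ of the sites,
every solution with $I(0)=Kc$ satisfies, for all $t\ge0$,}
\begin{equation}
\label{basin}
\|I(t)-K\xi^\mu\|\le4K\sqrt\rho\;e^{-t}+30\,\delta/\kappa .
\end{equation}

To prove this, put $u=I-K\xi^\mu$ and $n(t)=e^{-t}u(0)$. Since
$\dot I=-I+WV$, we have $u=\Xi d+n$, where
\begin{equation}
\dot d=-d-Ke_\mu+\Xi^TV/N,\qquad d(0)=0,
\end{equation}
and $e_\mu$ is a coordinate vector. At every site
\begin{equation}
\label{point}
V_iu_i\le-|u_i|+2\delta+4u_i^2/K .
\end{equation}
Indeed, $V_iu_i=-|u_i|$ when $\delta<|u_i|\le K/2$, and in the other two
cases $V_iu_i\le|u_i|$ suffices. We average (\ref{point}) over the sites and
use
\[
\|u\|_1\ge\kappa|d|-\|n\|_1,\qquad \|u\|^2\le18|d|^2+2\|n\|^2,
\]
with $\|n\|_1=2K\rho e^{-t}$ and $\|n\|^2=4K^2\rho e^{-2t}$. The result is
\begin{eqnarray}
\frac12\frac{d}{dt}|d|^2&=&-|d|^2-Kd_\mu+\frac1N V\cdot(u-n)\nonumber\\
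&\le&-(\kappa-K)|d|+\frac{72}{K}|d|^2+36K\rho e^{-t}+2\delta .
\end{eqnarray}
Let $r=\kappa K/288$ and $B(t)=5(36K\rho e^{-t}+2\delta)/\kappa$. The
hypotheses give $B\le0.0028\,\kappa K<r$. Whenever $B<|d|\le r$ we obtain
\begin{equation}
\frac{d}{dt}|d|\le-\frac\kappa4+\frac\kappa5<-B\le\dot B .
\end{equation}
As $d(0)=0$, it follows that $|d|\le B$ at all times. Then
$\|u\|\le3B+\|n\|$, and $540\sqrt\rho/\kappa<2$ yields (\ref{basin}).

For the sharp response, $I(t)$ therefore converges exponentially to
$K\xi^\mu$ and every wrong sign is corrected. Taking $\rho=0$ shows that
$K\xi^\mu$ is a fixed point. Its activities obey $WV=K\xi^\mu$, that is,
$\Xi^TV/N=Ke_\mu$. Their overlaps with all other patterns vanish. These are
the zero-cost states of Ref.~\cite{bz}, with $\xi_i^\mu V_i$ now ranging
over $[-1,1]$.

{\bf (ii)} We turn to arbitrary local networks, and first describe a class
of iterations with Gaussian fields. Let $g_k(c,y_1,\dots,y_{k-1})$,
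$k=1,2,\dots$, be Lipschitz functions. Define one-site variables
$Y_k=\lambda_k\xi+Z_k$ recursively, with the $Z_k$ jointly Gaussian,
centered and independent of $(\xi,c)$, by
\begin{equation}
\label{se}
\langle Z_kZ_l\rangle=\alpha\langle g_kg_l\rangle,\qquad
\lambda_k=\langle\xi g_k\rangle-\sum_{l<k}b_{kl}\lambda_l,\qquad
b_{kl}=\left\langle\frac{\partial g_k}{\partial y_l}\right\rangle .
\end{equation}
Inside averages, $g_k$ is evaluated at $(c,Y)$. Suppose these random
variables are linearly independent. In the network, define the vectors
\begin{equation}
\label{amp}
g^k=g_k(c,y^1,\dots,y^{k-1}),\qquad
y^k=Jg^k-\sum_{l<k}b_{kl}\,(y^l+\alpha g^l),
\end{equation}
with the functions applied site by site.

{\em For each $k$, the empirical law of $(\xi_i,c_i,y^1_i,\dots,y^k_i)$
converges in probability, together with its second moments, to that of
$(\xi,c,Y_1,\dots,Y_k)$. The same holds jointly for two runs with cues
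$c,c'$, where $(Z,Z')$ is Gaussian, independent of $(\xi,c,c')$, and
$\langle Z_kZ'_l\rangle=\alpha\langle g_kg'_l\rangle$.}

Write $W=\xi\xi^T/N+XX^T$. The $N\times(P-1)$ matrix $X$ has independent
entries $\pm N^{-1/2}$ and is independent of $(\xi,c,c')$. We use the state
evolution theorem for approximate message passing \cite{bolt,bm}, in the
form proved for rectangular matrices with independent non-Gaussian entries
in Ref.~\cite{wzf}. It applies to
\begin{equation}
w^k=X^Tg^k-\sum_{l<k}b_{kl}w^l,\qquad z^k=Xw^k-\alpha g^k ,
\end{equation}
where $g^k$ is a sitewise Lipschitz function of $z^1,\dots,z^{k-1}$ and of
bounded i.i.d.\ site variables independent of $X$. It states that the
empirical law of the $z^k$ and the site variables converges, with second
moments, to one in which the $z^k$ are centered Gaussians independent of the
site variables. Their covariance is $\alpha\langle g_kg_l\rangle$, assumed
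nonsingular.

Take $g^k=g_k(c,\lambda_1\xi+z^1,\dots)$. Eliminating $w^k$ gives
\[
z^k=(XX^T-\alpha)g^k-\sum_{l<k}b_{kl}(z^l+\alpha g^l).
\]
By (\ref{se}), $\lambda_k\xi+z^k$ thus obeys (\ref{amp}) with
$\xi\cdot g^k/N$ replaced by its limit $\langle\xi g_k\rangle$. Induction on
$k$, using the bounded norm of $J$, gives
$\|y^k-\lambda_k\xi-z^k\|\to0$.

For two runs we interleave the iterations. Their joint covariance may be
singular, so we add to each $g^k$ and $g'^k$ an independent vector of random
signs times $\epsilon$. This adds $\alpha\epsilon^2{\bf 1}$ to the
covariance. By Gaussian integration by parts, the $b_{kl}$ are continuous in
the means and in the nonsingular single-run covariance. The iterates are
then continuous at $\epsilon=0$, uniformly in $N$ w.h.p., and letting
$\epsilon\to0$ completes the proof.

Every local network can be expressed in these terms. Call a {\em computation}
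any sequence $u^j=F_j(c,Ju^1,\dots,Ju^{j-1})$ with sitewise Lipschitz $F_j$.
The state variables of a discrete-time network form a computation. Following
Refs.~\cite{cmw,mw}, we orthogonalize it. Suppose $g_1,\dots,g_k$ have been
chosen with $\alpha\langle g_lg_{l'}\rangle=\delta_{ll'}$, and that $u^j$ is
a Lipschitz function of $(c,y^1,\dots,y^k)$ up to an error of vanishing
norm. Subtract from this function its projection on $g_1,\dots,g_k$. If the
remainder has zero mean square, discard it. Otherwise normalize it and call
it $g_{k+1}$. In both cases Eq.~(\ref{amp}) expresses $Ju^j$, and hence
$u^{j+1}$, as a Lipschitz function of $c$ and the $y^l$, again up to a
vanishing error.

In continuous time, apply this to the Euler schemes with step $1/n$ up to
time $n$, listed one after another for $n=1,2,\dots$. By Gronwall's
inequality they converge in $\|\cdot\|$, uniformly in $N$ w.h.p. In either
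case $\sigma(t)$ is represented by a function $U_t(c,Y_1,Y_2,\dots)$ with
$|U_t|\le1$. Normalized scalar products among $\xi$, $\sigma(t)$ and
$\sigma'(t')$ converge to the corresponding one-site averages.

The $Z_k$ are now independent standard Gaussians. Integrating by parts in
(\ref{se}), and noting that $g_k$ is independent of $Z_l$ for $l\ge k$, we
find
\begin{equation}
\label{lam}
\lambda_k=\Big\langle g_k\Big(\xi-\sum_{l\le n}\lambda_lZ_l\Big)\Big\rangle
\qquad\mbox{for all }n\ge k-1 .
\end{equation}
Put $S_n=\sum_{l\le n}\lambda_l^2$. The fields $Y_1,\dots,Y_n$ carry
information on $\xi$ only through
\[
\sum_{l\le n}\lambda_lY_l=S_n\xi+\sum_{l\le n}\lambda_lZ_l,
\]
which is the one-site problem with $s=S_n$. The conditional mean of
$\xi-\sum_{l\le n}\lambda_lZ_l$ given $(c,Y_1,\dots,Y_n)$ therefore has mean
square $\Psi_\beta(S_n)$. The functions $\sqrt\alpha\,g_k$, $k\le n+1$, are
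orthonormal and depend only on these variables. Bessel's inequality gives
\begin{equation}
\alpha S_{n+1}\le\Psi_\beta(S_n).
\end{equation}
Since $\Psi_\beta$ increases, $S_n\le s_n\le\bar s$. The best readout is the
sign of the conditional mean of $\xi$, and its overlap increases with $s$.
Hence, {\em if $\bar s<\infty$, every local network obeys at all times}
\begin{equation}
\label{bound}
m(t)\le\langle|\tanh(Y+\beta c)|\rangle_{s=\bar s}<1 .
\end{equation}
Because $\Psi_\beta(s)<1+s$, we have $\bar s<1/(\alpha-1)$ when $\alpha>1$.
Error-free recall is then impossible for every $m_0<1$.

{\bf (iii)} Equality in Bessel's inequality singles out the nonmonotonic
response (\ref{G}). Write $G_t$ for this function at $s=s_t$, and consider
the local network
\begin{eqnarray}
V_i(t)&=&G_t(y_i(t))/\alpha ,\nonumber\\
y_i(t+1)&=&h_i(t)+\frac{1-(1+s_t)M_\beta(s_t)}{\alpha}\,
[\,y_i(t)+\alpha V_i(t-1)\,],
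\label{opt}
\end{eqnarray}
with $y(0)=V(-1)=0$ and readout $\sigma_i=\tanh[t(y_i+\beta c_i)]$. Its
activities are not restricted to $[-1,1]$.

This is an instance of (\ref{amp}). Each activity depends on a field on
which the earlier ones do not, so linear independence follows by induction.
If $Y_t$ has signal and noise variance both equal to $s_t$, then by
(\ref{se}) and (\ref{ident}) the next field has signal
$\langle G_t(\xi-Z_t)\rangle/\alpha=s_{t+1}$ and variance
$\langle G_t^2\rangle/\alpha=s_{t+1}$. Thus (\ref{opt}) attains the bound
(\ref{bound}) as $t\to\infty$, and $m(t)\to1$ if $\bar s=\infty$. This
determines the largest possible basin: {\em error-free recall from cues of
overlap $m_0=\tanh\beta$ is possible if and only if}
\begin{equation}
\label{crit}
\Psi_\beta(s)>\alpha s\qquad\mbox{for all }s\ge0 .
\end{equation}
By (\ref{mmse}), $(1+s)^2M_\beta(s)\le16e^{-3/2}\sqrt{1-m_0^2}$, which is
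less than one for $m_0\ge0.97$. Such cues satisfy (\ref{crit}) at every
$\alpha\le1$. Both runs then converge to $\xi$, so (\ref{attr}) holds as
well.

To go beyond $\alpha=1$ we evaluate (\ref{ac}). The density
$\pi^{-1}{\rm sech}\,y$ has second and fourth moments $\pi^2/4$ and
$5\pi^4/16$. Applying Jensen's inequality and $e^{-x}\le1-x+x^2/2$ to the
Gaussian weight in (\ref{mmse}) gives
\begin{equation}
\label{num}
e^{-\pi^2/(8s)}\le\sqrt{\frac{2s}{\pi}}\;e^{s/2}M_0(s)
\le1-\frac{\pi^2}{8s}+\frac{5\pi^4}{128s^2}.
\end{equation}
At $s=11$ the upper bound gives $M_0<0.00143$, whence $\alpha_c>1.072$. For
$s\le5$, the inequalities ${\rm sech}\,y\ge e^{-y^2/2}$ and
$(1+s)^3\ge e^s$ give $\Psi_0(s)\le s$. Since $\Psi_0(s)/s\to1$ at infinity,
the maximum in (\ref{ac}) is attained. For $s\ge5$, the lower bound in
(\ref{num}) bounds $\Psi_0(s)/s$ by an elementary function whose maximum,
near $s=11$, is below $1.073$.

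{\em For $1<\alpha\le\alpha_c$ and $m_0$ close enough to one, the network
(\ref{opt}), with the cue removed after a finite time, has a retrieval
attractor of overlap ${\rm erf}\sqrt{s_+/2}$. Here $s_+$ is the largest root
of $\Psi_0(s)=\alpha s$.}

Indeed, $0<s_+<1/(\alpha-1)$. As $m_0\to1$, $\Psi_\beta(s)$ tends uniformly
to $1+s$. For good enough cues we therefore have $s_T>s_+$ at some finite
$T$. From that time on, set $\beta=0$ in (\ref{rec}), (\ref{opt}) and the
readout. Since $\Psi_0(s)<\alpha s$ for $s>s_+$, the sequence $s_t$
decreases to $s_+$, and $d\Psi_0/ds\le\alpha$ at $s_+$.

It remains to check (\ref{attr}), for which we adapt Bolthausen's argument
\cite{bolt}. Take $G$ at $s=s_+$ and $\beta=0$, and let
\begin{equation}
R(q)=\alpha^{-1}\langle G(s_+\xi+Z)\,G(s_+\xi+Z')\rangle ,
\end{equation}
where $Z,Z'$ have variance $s_+$ and covariance $q$. Then $R(s_+)=s_+$. For
$|q|<s_+$, integration by parts, the strict Cauchy-Schwarz inequality and
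(\ref{ident}) give
\[
\frac{dR}{dq}=\alpha^{-1}
\langle\partial_yG(s_+\xi+Z)\,\partial_yG(s_+\xi+Z')\rangle
<\alpha^{-1}\langle(\partial_yG)^2\rangle\le1 .
\]
Hence $R(q)>q$ on $[-s_+,s_+)$.

Let $q_{t,t'}=\langle Z_tZ'_{t'}\rangle$, with lower limit $q_-$ as
$t,t'\to\infty$. Choose a sequence along which $q_{t+1,t'+1}\to q_-$ and
$q_{t,t'}$ tends to some $q\ge q_-$. The two-run statement of (ii) gives
$q_-=R(q)$, which forces $q=q_-=s_+$. Thus $Y_t-Y'_{t'}\to0$ in mean square.
These fields have bounded densities and the readout tends to their sign, so
(\ref{attr}) follows, with the stated overlap.

For $1<\alpha\le1.072$ we have $s_+\ge11$, and fewer than one neuron in
$2000$ is in error.

{\bf (iv)} {\em For $\alpha>1$, every retrieval attractor of a local network
has overlap at most ${\rm erf}\sqrt{s_+/2}$. For $\alpha>\alpha_c$, where
$s_+=0$, there is none.}

We use the orthogonal representation of (ii), in which
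$|\lambda|^2\le\bar s<\infty$. For a square-summable sequence $a$, write
$g(a)=\sum_ka_kg_k$, and likewise $Z(a)$ and $Y(a)$. The matrix
$C_{kl}=\langle Z_kZ'_l\rangle=\alpha\langle g_kg'_l\rangle$ is a
contraction, and it is symmetric because the runs are exchangeable. The
subspace ${\cal H}=\{a:Ca=a\}$ indexes the fields common to both runs. The
main point is the following.

{\em If a square-integrable function $U(c,Y)$ almost surely takes the same
value in both runs, it is a function of the fields $Y(a)$, $a\in{\cal H}$,
alone.}

For any square-integrable $U$, fix $\xi$ and let $\bar U_\xi(Z)$ be its
average over $c$. Expand $\bar U_\xi$ in Hermite polynomials. Let
$T_{\xi,p}$ be the symmetric coefficient tensor of degree $p$, normalized so
that $\langle\bar U_\xi^2\rangle=\sum_p|T_{\xi,p}|^2$. The two cues are
independent given $\xi$, so Mehler's formula \cite{janson} gives
\begin{equation}
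\label{mehler}
\langle UU'\rangle=\frac12\sum_{\xi=\pm1}\sum_{p\ge0}
T_{\xi,p}\cdot C^{\otimes p}\,T_{\xi,p}.
\end{equation}
This implies $C\ge0$ by induction. If the leading $n\times n$ block is
nonnegative, apply (\ref{mehler}) to $U=g(a)$ with $a$ supported on the
first $n+1$ indices. Such a $U$ involves only the first $n$ fields, so the
next block is nonnegative too.

Now suppose $U=U'$. Then both inequalities in
$\langle UU'\rangle\le\langle\bar U^2\rangle\le\langle U^2\rangle$ are
equalities. The second shows that $U=\bar U_\xi(Z)$. Since
$0\le C\le{\bf 1}$, the first shows that
$T_{\xi,p}\in{\cal H}^{\otimes p}$. Given $\xi=1$, the function $U$ thus
coincides almost surely with a function of the $Y(a)$, $a\in{\cal H}$. The
laws of $(c,Y)$ given $\xi=1$ and $\xi=-1$ have the same null sets, because
$m_0<1$ and $|\lambda|<\infty$ (Cameron-Martin theorem \cite{janson}). The
same identity therefore holds given $\xi=-1$, as claimed.

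Let $\nu$ be the projection of $\lambda$ on ${\cal H}$, and put $s=|\nu|^2$.
The common fields carry information on $\xi$ only through
$Y(\nu)=s\xi+Z(\nu)$. Since
$\alpha\langle[g(\nu)-g'(\nu)]^2\rangle=2\nu\cdot({\bf 1}-C)\nu=0$, the
variable $g(\nu)$ is a function of the common fields. In particular it is
independent of $Z(\lambda-\nu)$. Letting $n\to\infty$ in (\ref{lam}), we get
\begin{equation}
s=\nu\cdot\lambda=\langle g(\nu)[\xi-Z(\nu)]\rangle
=\langle g(\nu)\,G(Y(\nu))\rangle\le\sqrt{\frac{s}{\alpha}\,\Psi_0(s)} ,
\end{equation}
with $G$ taken at $\beta=0$. Hence $\alpha s\le\Psi_0(s)$, and $s\le s_+$.

Finally, (\ref{attr}) implies that $U_t$ converges in mean square to some
$U$ with $U=U'$ and $|U|\le1$. This limit is a function of the common
fields, so
$\langle\xi U\rangle\le{\rm erf}\sqrt{s/2}\le{\rm erf}\sqrt{s_+/2}$.

{\bf (v)} The networks (\ref{dyn}) and (\ref{opt}) feed a neuron's output
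back to itself. For error-free recall this can be avoided.

{\em Suppose (\ref{crit}) holds, for instance $\alpha\le1$ and
$m_0\ge0.97$. There are a response $f(I,t)$ with $|f|\le1$ and times
$t_k\to\infty$, all independent of $N$ and of the patterns, such that the
solution of}
\begin{equation}
\label{tdep}
\dot I_i=-I_i+h_i,\qquad V_i=f(I_i,t),\qquad I(0)=c
\end{equation}
{\em satisfies $\lim_k\lim_N\|V(t_k)-\xi\|=0$.}

Put $\theta=e^t$ and $x=\theta I$, so that $dx/d\theta=JV$. A {\em step}
applies $V=\psi(x)$ while $\theta$ increases by one, where $\psi$ is
Lipschitz and $|\psi|\le1$. A {\em protocol} $\Pi$ is a finite composition
of steps. Its inverse is the protocol with the order and the signs reversed.
We store intermediate results in the small deviation $x-c$ and erase them by
reversal, as in reversible computation \cite{bennett}.

Call a random vector $u$, with $\|u\|$ bounded w.h.p., {\em reachable} if
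the following holds. For every $\eta>0$ and all sufficiently small
$\epsilon>0$ there is a protocol, independent of $N$, such that w.h.p.
\begin{equation}
\label{reach}
\|\Pi(c)-c-\epsilon u\|\le\eta\epsilon,\qquad
{\rm Lip}(\Pi-{\rm id})\le\eta .
\end{equation}
Here Lip is the Lipschitz constant for the norm $\|\cdot\|$. Composing and
inverting protocols shows that the reachable vectors form a linear space. A
vector that reachable vectors approximate w.h.p.\ to any accuracy is
reachable.

We claim that if $u$ is reachable, so is $Jq(c,u)$ for every sitewise
Lipschitz $q$ with $|q|\le1$. Take a protocol $\Pi$ for $u$ with accuracy
$\eta<1/2$ and amplitude $\epsilon_1$. Let $\hat x$ be $x$ clipped to
$[-1,1]$, and set
\begin{equation}
\label{psi}
\psi(x)=\frac{1+\hat x}{2}\,q\Big(1,\frac{x-1}{\epsilon_1}\Big)
+\frac{1-\hat x}{2}\,q\Big(-1,\frac{x+1}{\epsilon_1}\Big).
\end{equation}
Then $|\psi(c+\epsilon_1w)-q(c,w)|\le\epsilon_1|w|$ for $c=\pm1$, so
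$\|\psi(\Pi(c))-q(c,u)\|=O(\eta+\epsilon_1)$. The step $E$ with response
$\epsilon\psi$, where $\epsilon\le\epsilon_1$, satisfies
\[
\|E(x)-x-\epsilon J\psi(x)\|=O(\epsilon^2/\epsilon_1),\qquad
{\rm Lip}(E-{\rm id})=O(\epsilon/\epsilon_1).
\]
Also ${\rm Lip}(\Pi^{-1}-{\rm id})\le2\eta$. Hence $\Pi^{-1}E\,\Pi$
satisfies (\ref{reach}) for $Jq(c,u)$ with accuracy
$O(\eta+\epsilon_1+\epsilon/\epsilon_1)$. Choosing $\eta$, $\epsilon_1$ and
$\epsilon$ small, in this order, proves the claim.

By induction, all currents $Ju^j$ of a computation are reachable. Indeed, by
(ii) the empirical law of $(c,Ju^1,\dots,Ju^{j-1})$ converges with its
second moments, and trigonometric polynomials are dense in $L^2$ of the
limit law. So $u^j$ is approximated in norm by linear combinations of terms
$q(c,\sum_{l<j}a_lJu^l)$, and the claim applies to each term.

In particular $Jp(J)\sigma(t)$ is reachable for every polynomial $p$, where
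$\sigma(t)$ is the readout of (\ref{opt}). Since $\sigma(t)\to\xi$, the
vector $Jp(J)\xi$ is reachable too, and $\|\xi-Jp(J)\xi\|$ has a
deterministic limit. By symmetry among the patterns,
\begin{equation}
\langle\|\xi-Jp(J)\xi\|^2\rangle_\Xi
=\frac1P\left\langle{\rm Tr}\,W[{\bf 1}-Jp(J)]^2\right\rangle_\Xi .
\end{equation}
The right-hand side tends to the integral of $[1-zp(z)]^2$ against a
compactly supported measure. This measure has no atom at $z=0$, because the
Marchenko-Pastur law has none at $\alpha$. A suitable $p$ makes the integral
arbitrarily small, so $\xi$ itself is reachable.

Apply a protocol for $\xi$, followed by the step (\ref{psi}) with $q(c,w)$
equal to $w$ clipped to $[-1,1]$. When that step begins,
$\|V-\xi\|=O(\eta+\epsilon_1)$. Reverse both operations, which restores
$x=c$ exactly, and repeat with $\eta,\epsilon_1\to0$. This defines $f$ and
the times $t_k$. As (\ref{tdep}) is a local network, condition (\ref{crit})
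is necessary as well as sufficient for it. The construction is an existence
proof: the pattern appears at prescribed times and is not a fixed point.

These thresholds should be compared with the value $0.41$ of
Ref.~\cite{bz}, with the error-free phase found in Ref.~\cite{sf}, and with
the upper bound $0.5$ obtained in Ref.~\cite{yma} for a piecewise linear
neuron. Two-stage nonmonotonic neurons were analyzed in Ref.~\cite{ya}, with
a capacity sublinear in $N$. A load of one is the limit of the pseudoinverse
rule \cite{pinv}, which replaces the Hebbian synapses by nonlocal ones. Here
it is reached, and with a small error exceeded, without changing any
coupling between two neurons.

The methods have several antecedents. The estimate in (i) resembles the
sharpness arguments of robust phase retrieval \cite{dr}. Message passing has
been applied to the Hopfield model in Refs.~\cite{mez,cm}, and the
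orthogonalization in (ii) comes from Refs.~\cite{cmw,mw}. The closest work
is that of Dudeja, Liu and Ma \cite{dlm} (see also Ref.~\cite{bcmx}), who
find the optimal iterative estimator of a rank-one signal in rotationally
invariant noise with a continuous spectral density. The bound (\ref{bound})
and its attainment are the counterpart of their theorem for the Hebbian
matrix of binary patterns, which is not rotationally invariant and has a
spectral atom for $\alpha<1$. To our knowledge the basin estimate
(\ref{basin}), the capacity (\ref{ac}) with its converse (iv), and the
construction (v) are new.

Two questions remain open. Step (i) holds for all patterns and all times at
finite $N$, whereas steps (ii)--(v) concern a given pattern with
$N\to\infty$ taken before $t\to\infty$. We have not controlled the
attractors at $\alpha>1$ over times that grow with $N$. Nor have we
determined the best capacity of Eq.~(\ref{orig}) with a time-independent
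response and no self-coupling. For Lipschitz responses our upper bounds
apply to that case, but our constructions do not.

\end{document}
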